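\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{pro}{Proposition}
\newtheorem*{teo}{Theorem}

\newcommand\dd{\partial}
\newcommand\De{\Delta}
\newcommand\FF{\mathbb F}
\newcommand\QQ{\mathbb Q}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\lcd{,\ldots,}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\begin{document}

\title{Macdonald operators at infinity\\ via the Taylor formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nazarov and Sklyanin expressed the limits at $N\to\infty$ of renormalized
Macdonald operators through the Hall-Littlewood symmetric functions and
their adjoints. We give a short direct proof of their theorem. We expand
every $q$-shift by the Taylor formula in the power sums, and then
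interchange two finite summations. Only the definition of the
Hall-Littlewood functions and their Cauchy identity are required. The proof
uses neither the Macdonald polynomials nor their reproducing kernel, and
involves no induction.
\end{abstract}


\section*{Introduction}

The Macdonald polynomials \cite{M} form a basis in the space of symmetric
polynomials in $x_1\lcd x_N$ over the field $\QQ(q,t)$. This basis
diagonalizes $N$ commuting $q$-difference operators, which are collected
into a generating polynomial $D_N(u)$, see \eqref{dnu}. The basis is
compatible with the substitution $x_N=0$. So one can ask for versions of the
operators which do not depend on $N$ and are written in terms of the power
sums. For the first operator such a version was given in \cite{AMOS}. For the
higher operators Shiraishi \cite{S} found constant term formulas involving
vertex operators. Awata and Kanno \cite{AK} related these formulas to the
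Hall-Littlewood functions.

Nazarov and Sklyanin \cite{NS} found a renormalization of $D_N(u)$ whose limit
has particularly simple coefficients. The coefficient with number $k$ is a
single sum of products of Hall-Littlewood functions and their adjoints,
taken over the partitions of length $k$, see \eqref{basic}. This theorem
underlies the construction of a Lax operator in \cite{NS2}. For a recent
application see \cite{T}.

The proof in \cite{NS} passes from operators to their symbols relative to the
Macdonald reproducing kernel, and arrives at a determinantal identity. That
identity is established by induction on $N$, using the Pieri and branching
rules for Hall-Littlewood polynomials, estimates in the dominance order, and
the self-adjointness of Macdonald operators. Alternatively, the theorem can
be deduced from \cite{AK,S}. The link is a constant term orthogonality
relation, see \cite[Sec.\,1.5]{NS2}. Cuenca \cite{C} extended the theorem to
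interpolation Macdonald operators. He also works with symbols, but proves
the resulting identity differently.

The shortest route that we can assemble from the literature keeps the
reduction to symbols, and replaces the induction by the following known
device. One applies $D_N(u)$ to the Cauchy identity for Macdonald polynomials,
notes that the result divided by the kernel is free of $q$, and sets $q=0$.
This device goes back to Kirillov and Noumi \cite{KN} and to Warnaar
\cite{W}, see also \cite[Theorem 3]{BWZ} and \cite[Sec.\,5.5]{C}. Besides the
kernel and the symbols, that route needs the Macdonald polynomials, their
eigenvalues and their specialization at $q=0$.

Our proof needs none of these. It consists of two steps. First, a $q$-shift
of the variables $x_i$ with $i$ in a given set $I$ is a translation of the
power sums, and its Taylor series is the Hall-Littlewood Cauchy sum in these
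variables. Second, we add up these series over all $I$ with the coefficients
of $D_N(u)$. The sum at each partition factorizes as soon as the definition
of the Hall-Littlewood polynomial is inserted. The existence of the limit
comes out of the same computation.

The ingredients are classical. Writing the $q$-shift of one variable as a
translation of power sums is the method of \cite{AMOS}, and such translations
are expanded by the Cauchy identity in \cite[Sec.\,1.5]{NS2}, following
\cite{AK}. The identity in our second step is the case $q=0$ of Macdonald's
eigenvalue equation. Our verification of it amounts to the associativity of
a shuffle product of the kind used in \cite{FHHSY}. Our contribution is the
observation that these two steps alone prove the theorem.

The article has two sections. Section \ref{symfun} sets up the notation,
carries out the first step and states the theorem. Section \ref{theproof}
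contains the second step. At its end we recover the determinantal identity
of \cite{NS} as a corollary. Following \cite{NS}, a reference such as
[III.2.2] points to the statement (2.2) in Chapter III of \cite{M}. The lemma,
the theorem, the proposition and the corollary are left unnumbered.


\section{Symmetric functions}
\label{symfun}

\subsection{Power sums}

Let $\FF=\QQ(q,t)$. Let $\La_N$ be the $\FF$-algebra of symmetric polynomials
in the variables $x=(x_1\lcd x_N)$, and let $\La$ be the $\FF$-algebra of
symmetric functions in $x_1,x_2,\ldots$\,. It is freely generated by the
power sums $p_n=x_1^n+x_2^n+\ldots$ with $n\ge1$. For $f\in\La$ we write
$f(x)$ for its image in $\La_N$. More generally, for any subset
$I\subset\{1\lcd N\}$ we write $f(x_I)$ for the result of setting $x_j=0$ in
$f$ for all $j\notin I$.

For a partition $\la$ denote by $|\la|$ the sum of its parts, by $\ell(\la)$
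the number of non-zero parts, and by $k_n$ the multiplicity of the part
$n\ge1$. Put $p_\la=p_1^{k_1}p_2^{k_2}\ldots$\,. The Macdonald bilinear form
on $\La$ is given by
$$
\langle\,p_\la,p_\mu\rangle=\delta_{\la\mu}\,\prod_{n\ge1}\,
k_n!\,\Bigl(n\,\frac{1-q^n}{1-t^n}\Bigr)^{k_n}.
$$
Let $f^\ast$ be the adjoint of the multiplication by $f\in\La$ for this
form. Since $\La$ is commutative, the map $f\mapsto f^\ast$ is an algebra
homomorphism. Comparing the values of the form for the multiplicities $k_n$
and $k_n+1$ gives
\begin{equation}
\label{pnast}
p_n^\ast=n\,\frac{1-q^n}{1-t^n}\,\frac{\dd}{\dd p_n}\,.
\end{equation}

\subsection{Hall-Littlewood functions}

The \emph{Hall-Littlewood function} $P_\la\in\La$ is homogeneous of degree
$|\la|$, and is defined by its images in all $\La_N$. If $\ell(\la)>N$ then
$P_\la(x)=0$. Otherwise, by [III.2.2],
\begin{equation}
\label{hldef}
P_\la(x)=\sum_\al\,x_1^{\al_1}\ldots x_N^{\al_N}
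\prod_{\al_i>\al_j}\frac{x_i-t\,x_j}{x_i-x_j}
\end{equation}
where $\al$ runs over the distinct rearrangements of $(\la_1\lcd\la_N)$, and
the product is over all pairs $(i,j)$ with $\al_i>\al_j$. One also puts
$$
Q_\la=P_\la\,\prod_{n\ge1}\,\prod_{j=1}^{k_n}\,(1-t^j)\,.
$$
Let $y=(y_1,y_2,\ldots)$ be another collection of variables. The
\emph{Cauchy identity} [III.4.4] states that
\begin{equation}
\label{cauchy}
\sum_\la Q_\la(y)\,P_\la
=\prod_{i,j\ge1}\frac{1-t\,x_iy_j}{1-x_iy_j}
=\exp\Bigl(\,\sum_{n\ge1}\frac{1-t^n}{n}\,p_n(y)\,p_n\Bigr).
\end{equation}
We will use no properties of these functions other than \eqref{hldef} and
\eqref{cauchy}.

\subsection{Taylor formula}

Let $T_i$ be the operator replacing $x_i$ by $q\,x_i$ in any function of
$x_1\lcd x_N$. For $I\subset\{1\lcd N\}$ let $T_I$ be the product of the
$T_i$ with $i\in I$.

\begin{lem}
For any $f\in\La$ and any $I\subset\{1\lcd N\}$ we have
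$$
T_I^{-1}f(x)=\sum_\la\,q^{-|\la|}\,Q_\la(x_I)\,(P_\la^\ast f)(x)\,.
$$
The sum is finite, because $P_\la^\ast f=0$ when $|\la|>\deg f$.
\end{lem}

\begin{proof}
In \eqref{cauchy} replace $y$ by $q^{-1}y$, and apply the homomorphism
${}^\ast$ to the symmetric functions of $x_1,x_2,\ldots$\,. By \eqref{pnast}
we get
$$
\sum_\la\,q^{-|\la|}\,Q_\la(y)\,P_\la^\ast
=\exp\Bigl(\,\sum_{n\ge1}\,(q^{-n}-1)\,p_n(y)\,\frac{\dd}{\dd p_n}\Bigr).
$$
Apply both sides to $f$, regarded as a polynomial in $p_1,p_2,\ldots$\,. By
the Taylor formula, the right hand side replaces each $p_n$ in $f$ by
$p_n+(q^{-n}-1)\,p_n(y)$. Now specialize $p_n$ to $p_n(x)$ and $y$ to $x_I$.
It remains to note that
$$
p_n(x)+(q^{-n}-1)\,p_n(x_I)=T_I^{-1}p_n(x)
$$
and that $T_I^{-1}$ is an algebra homomorphism.
\end{proof}

\subsection{Limits of Macdonald operators}

Let $\De(x)=\prod_{i<j}(x_i-x_j)$. The \emph{Macdonald operators} on $\La_N$
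are the coefficients of the polynomial in $u$
\begin{equation}
\label{dnu}
D_N(u)=\De(x)^{-1}\det\Bigl[\,x_i^{N-j}\,(1-u\,t^{1-j}\,T_i)\Bigr]_{i,j=1}^N\,.
\end{equation}
Entries from different rows commute, so the determinant has its usual
meaning. Write $(u;t^{-1})_k=(1-u)(1-u\,t^{-1})\ldots(1-u\,t^{1-k})$, with
$(u;t^{-1})_0=1$. If we apply \eqref{dnu} to the constant $1$, the column $j$
of the Vandermonde determinant gets multiplied by $1-u\,t^{1-j}$. Hence
\begin{equation}
\label{done}
D_N(u)\,1=(u;t^{-1})_N\,.
\end{equation}

The renormalization introduced in \cite{NS} is
\begin{equation}
\label{anu}
A_N(u)=(T_1\ldots T_N)^{-1}D_N(u)\,/\,(u;t^{-1})_N\,.
\end{equation}
Its \emph{limit at} $N\to\infty$ is the operator $A(u)$ on $\La$, depending
on $u$, such that
\begin{equation}
\label{limit}
(A(u)f)(x)=A_N(u)\,f(x)\quad\text{for all $f\in\La$ and all $N\ge1$.}
\end{equation}
There is at most one such operator, since a symmetric function is determined
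by its images in the $\La_N$. The \emph{Macdonald operators at infinity} are
the coefficients $A^{(k)}$ of the expansion
\begin{equation}
\label{au}
A(u)=1+\sum_{k\ge1}\,A^{(k)}/\,(u;t^{-1})_k\,.
\end{equation}
They are uniquely determined by $A(u)$, because $1/(u;t^{-1})_k$ has a zero
of order exactly $k$ at $u=\infty$. Here is the main theorem of \cite{NS}.

\begin{teo}
The limit $A(u)$ exists and has the form \eqref{au}, where for all $k\ge1$
\begin{equation}
\label{basic}
A^{(k)}=\sum_{\ell(\la)=k}q^{-|\la|}\,Q_\la\,P_\la^\ast\,.
\end{equation}
\end{teo}

By \eqref{limit} and the eigenvalue equation [VI.4.15], the Macdonald symmetric
function labelled by a partition $\mu$ is then an eigenvector of $A(u)$ with
the eigenvalue
$\prod_{i\ge1}(q^{-\mu_i}-u\,t^{1-i})/(1-u\,t^{1-i})$.
This fact is not used below.


\section{Proof of the theorem}
\label{theproof}

\subsection{Reduction of the proof}

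Fix $N$. For disjoint subsets $I,J\subset\{1\lcd N\}$ put
$$
a(I,J)=\prod_{i\in I}\,\prod_{j\in J}\,\frac{x_i-t\,x_j}{x_i-x_j}
\qquad\text{and}\qquad
c(J)=(-u\,t^{1-N})^{|J|}\;t^{\,|J|(|J|-1)/2}\,.
$$
The $(i,j)$ entry of the determinant in \eqref{dnu} equals
$x_i^{N-j}-u\,t^{1-N}(t\,x_i)^{N-j}\,T_i$. Expand the determinant by linearity
in the rows. Let $I$ and $J$ be the sets of rows where we take the first and
the second summand respectively. Multiplying by $t$ the variables with indices
in $J$ multiplies $\De(x)$ by $t^{|J|(|J|-1)/2}\,a(I,J)$. Thus we get the
familiar formula
\begin{equation}
\label{dsum}
D_N(u)=\sum_{I\sqcup J}\,c(J)\,a(I,J)\,T_J\,.
\end{equation}
Here and below, the sets under a summation sign run over all ordered
decompositions of $\{1\lcd N\}$ into disjoint, possibly empty subsets, unless
another union is indicated.

Each $a(I,J)$ is homogeneous of degree zero, and so commutes with
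$T_1\ldots T_N$. Therefore by \eqref{anu}, \eqref{dsum} and by the lemma, for
any $f\in\La$
\begin{align}
\notag
(u;t^{-1})_N\,A_N(u)\,f(x)
&=\sum_{I\sqcup J}\,c(J)\,a(I,J)\,T_I^{-1}f(x)\\
\label{reduced}
&=\sum_\la\,q^{-|\la|}
\Bigl(\,\sum_{I\sqcup J}\,c(J)\,a(I,J)\,Q_\la(x_I)\Bigr)(P_\la^\ast f)(x)\,.
\end{align}
It remains to evaluate the sum in the large brackets.

\begin{pro}
For any partition $\la$ we have
$$
\sum_{I\sqcup J}\,c(J)\,a(I,J)\,Q_\la(x_I)
=Q_\la(x)\,\frac{(u;t^{-1})_N}{(u;t^{-1})_{\ell(\la)}}\,.
$$
\end{pro}

Indeed, substituting this into \eqref{reduced} shows that the operator
$$
\sum_\la\,q^{-|\la|}\,Q_\la\,P_\la^\ast\,/\,(u;t^{-1})_{\ell(\la)}
$$
has the property \eqref{limit}. Collecting its terms by $\ell(\la)$ gives
\eqref{au} and \eqref{basic}.

\subsection{Finishing the proof}

Let us prove the proposition. Put $k=\ell(\la)$. If $k>N$ then both sides
vanish, so let $k\le N$. Write the definition \eqref{hldef} in the variables
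$x_I$, and group its terms by the set $K$ of those $i\in I$ for which
$\al_i>0$. The pairs with $\al_i>\al_j$ which do not lie within $K$ are
exactly all the pairs with $i\in K$ and $j\in I\setminus K$. Hence
\begin{equation}
\label{support}
Q_\la(x_I)=\sum_{\substack{K\sqcup L=I\\|K|=k}}a(K,L)\,Q_\la(x_K)\,.
\end{equation}
This is also true for $|I|<k$, when both sides are zero.

Insert \eqref{support} into the left hand side of the proposition. We have
$$
a(K\sqcup L,J)\,a(K,L)=a(K,L\sqcup J)\,a(L,J)\,,
$$
as both products equal $a(K,L)\,a(K,J)\,a(L,J)$. So with $S=L\sqcup J$ we obtain
$$
\sum_{\substack{K\sqcup S\\|K|=k}}a(K,S)\,Q_\la(x_K)
\sum_{L\sqcup J=S}c(J)\,a(L,J)\,.
$$
The constants $c(J)$ do not change when $N$ and $u$ are replaced by $N-k$ and
$u\,t^{-k}$. Hence by \eqref{dsum} the inner sum is the result of applying to
$1$ the operator $D_{N-k}(u\,t^{-k})$ in the variables $x_S$. By \eqref{done}
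it equals
$$
(u\,t^{-k};t^{-1})_{N-k}=(u;t^{-1})_N\,/\,(u;t^{-1})_k
$$
for every $S$. The outer sum which is left equals $Q_\la(x)$, by
\eqref{support} with $I=\{1\lcd N\}$. This proves the proposition, and with it
the theorem.
\qed

\subsection{Determinantal identity}

We close by relating the proposition to the earlier proofs. At $q=0$ the
operator $T_J$ in \eqref{dsum} sends $Q_\la(x)$ to $Q_\la(x_I)$. So the
proposition is the case $q=0$ of [VI.4.15], here verified from the definitions.
Its generating series is the identity to which the theorem was reduced in
\cite[Sec.\,2.1]{NS}.

\begin{cor}
Put $F(z)=\prod_{l\ge1}(1-t\,z\,y_l)/(1-z\,y_l)$. Then
$$
\De(x)^{-1}\det\Bigl[\,x_i^{N-j}\,(F(x_i)-u\,t^{1-j})\Bigr]_{i,j=1}^N
=\sum_{\ell(\la)\le N}Q_\la(x)\,P_\la(y)\,
\frac{(u;t^{-1})_N}{(u;t^{-1})_{\ell(\la)}}\,.
$$
\end{cor}

\begin{proof}
Multiply the equality in the proposition by $P_\la(y)$ and sum over $\la$. By
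\eqref{cauchy} its left hand side becomes
$$
\sum_{I\sqcup J}\,c(J)\,a(I,J)\,\prod_{i\in I}F(x_i)\,.
$$
This is the left hand side of the corollary, expanded in the same way as
\eqref{dsum}.
\end{proof}

When there are only $N$ variables $y_l$, the sum in the corollary is the one
evaluated by the refined Cauchy identity of \cite{KN,W} at $q=0$. A proof of
that identity by lattice models is given in \cite{WZ}.


\end{document}
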